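# A short proof of the Gordon–Rumynin theorem on subregular representations of $\mathfrak{sl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Rumynin proved that, for $p>n$, the central reductions of the subregular reduced enveloping algebra of $\mathfrak{sl}_n$ are matrix algebras over truncations of Hodges' deformations of the Kleinian singularity $A_{n-1}$. We give an elementary proof, including the graded equivalence, for all weights and all $p\nmid n$. Hodges' relations come from expanding the Capelli determinant along its last row. The rest is dimension counting.

## 1. Results and previous work

Let $K$ be an algebraically closed field of characteristic $p>0$. Let $n\ge2$, $d=(n^2-n-2)/2$ and $\mathfrak g=\mathfrak{gl}_n(K)$. Define $\chi\in\mathfrak g^*$ by
$$\chi(E_{j+1,j})=1\quad(1\le j\le n-2),\qquad \chi(E_{ij})=0\ \text{ otherwise.}$$
The reduced enveloping algebra $U_\chi(\mathfrak g)$ is the quotient of $U(\mathfrak g)$ by the relations $x^p-x^{[p]}=\chi(x)^p$. The algebra $U_\chi(\mathfrak{sl}_n)$ is defined in the same way.

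For a commutative $K$-algebra $R$ and $f\in R[u]$, let $t_R(f)$ be the $R$-algebra with generators $a,b,h$ and relations
$$ha=a(h+1),\qquad hb=b(h-1),\qquad ba=f(h),\qquad ab=f(h-1),\tag{1}$$
$$a^p=b^p=0,\qquad h^p=h.\tag{2}$$
Write $t(f)=t_K(f)$. The relations (1) alone define Hodges' algebra [H].

Suppose $p\nmid n$, and let $\lambda$ be an integral weight of $SL_n$. Let $B_{\chi,\lambda}$ be the block of $U_\chi(\mathfrak{sl}_n)$ containing the baby Verma module of highest weight $\lambda$. Let $J$ be the maximal ideal of its centre, and put
$$U_{\chi,\lambda}=B_{\chi,\lambda}/JB_{\chi,\lambda}.$$
Following [GR], we consider two categories.

* Let $T_0=\{\operatorname{diag}(\tau,\dots,\tau,\tau^{1-n})\}$. The category $U_{\chi,\lambda}\text{-}T_0\text{-mod}$ consists of finite-dimensional $U_{\chi,\lambda}$-modules with a compatible rational $T_0$-action whose derivative is the action of $\operatorname{Lie}T_0$. These modules are $\mathbb Z$-graded by $T_0$-weights.
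* The category $t(f)\text{-grmod}$ consists of finite-dimensional modules $N=\bigoplus_{j\in\mathbb Z}N_j$ with $aN_j\subseteq N_{j+n}$ and $bN_j\subseteq N_{j-n}$, such that $nh$ acts on $N_j$ as $j$.

The group $\mathbb Z$ acts on both by shifting degrees by multiples of $p$. A *$\mathbb Z$-equivalence* is an equivalence that commutes with these shifts and has a quasi-inverse that does so too.

**Theorem 1.** *Let $p\nmid n$. Write $\lambda+\rho=\sum_{i=1}^{n-1}r_i\varpi_i$, where the $\varpi_i$ are the fundamental weights and $\rho$ is their sum. Put*
$$v(u)=\prod_{i=0}^{n-1}\bigl(u-(r_1+\dots+r_i)\bigr)\in\mathbb F_p[u].$$
*Then $U_{\chi,\lambda}\cong\operatorname{Mat}_{p^d}(t(v))$, and there is a $\mathbb Z$-equivalence $U_{\chi,\lambda}\text{-}T_0\text{-mod}\to t(v)\text{-grmod}$.*

We deduce this from a presentation of the whole reduced enveloping algebra. For a square matrix $X$ of size $m$, write $\operatorname{rdet}X=\sum_\sigma\operatorname{sgn}(\sigma)X_{1\sigma(1)}\cdots X_{m\sigma(m)}$. The *Capelli determinant* is
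$$C(u)=\operatorname{rdet}X(u)=u^n+z_1u^{n-1}+\dots+z_n,\qquad X(u)_{ij}=E_{ij}+\delta_{ij}(u-n+i).$$
Its coefficients are central in $U(\mathfrak g)$. From now on, $R$ is the subalgebra of $U_\chi(\mathfrak g)$ generated by their images.

**Theorem 2.** *For every prime $p$, there is an isomorphism of $R$-algebras*
$$U_\chi(\mathfrak{gl}_n)\cong\operatorname{Mat}_{p^d}\bigl(t_R(C(u+1))\bigr).$$

### Previous work

For $p>n$, Theorem 1 is Gordon and Rumynin's solution of Premet's problem [GR, Theorem 7.2]. In [GR, §1.7] they ask for the extension to $p\nmid n$. Their proof shows separately that both algebras are Morita equivalent to a "no-cycle algebra". On the Lie side it uses Jantzen's determination of simple modules, Loewy series and Ext groups [J1], together with coinvariant algebras and translation functors. For singular weights it also uses an unpublished result of Jantzen. On the other side it uses a Gröbner–Shirshov basis computation. The $K$-theoretic half of [GR] is independent of this theorem and is not considered here.

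The strongest general results come from finite $W$-algebras. Premet [P, Theorem 2.3] showed that a reduced enveloping algebra is a matrix algebra over a restricted $W$-algebra. The same paper treats the characteristic zero analogue of the subregular problem. Goodwin and Topley [GT3] presented every restricted $W$-algebra of $\mathfrak{gl}_n$, for all $p$, as a restricted truncated shifted Yangian, building on [BK, BT, GT1, GT2]. One should be able to extract Theorems 1 and 2 from their presentation, although I know of no written derivation. I therefore do not claim that the wider range of primes is beyond that theory.

### What is new

The contribution is a short direct proof. It needs no prior information about simple modules, projectives or blocks. It uses no Gröbner bases, Yangians or support varieties, and it quotes no theorem about $W$-algebras. The case of Premet's theorem that we need is proved in §3. The main shortcut is in §4, where the single identity $ab=C(h)$ gives both the Whittaker property of $a$ and the formula for $ba$, by cancellation in a domain.

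Several ideas are borrowed. The module $Q$ below is Premet's. The commutator argument in §3 is in the spirit of Skryabin's appendix to [P], with the column-by-column ordering familiar from mirabolic subgroups. Working inside $U(\mathfrak p)$ and taking top terms follows Kostant, Lynch and [BK]. The comparison of $z_k^p$ with the $p$-centre goes back to Veldkamp [V].

## 2. Standard facts and notation

Let $G=GL_n(K)$. Apart from the ordinary and restricted PBW theorems and basic Morita theory, we use three classical facts.

**(F1)** The $z_k$ are central and $G$-invariant. On a highest weight module of weight $(\lambda_1,\dots,\lambda_n)$, the polynomial $C(u)$ acts as $\prod_j(u+\lambda_j-j+1)$. See [M, §§1.6, 7.1]. These identities hold over $\mathbb Z$, hence over $K$; see also [GT3, §2.6].

**(F2)** The algebra $S(\mathfrak g)^G$ is generated by the PBW symbols $s_k$ of the $z_k$. Here $s_k$ is the sum of the principal $k\times k$ minors of $(E_{ij})$. This follows in every characteristic by restriction to diagonal matrices.

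**(F3)** The map $x\mapsto x^p-x^{[p]}$ extends to a $p$-semilinear, $G$-equivariant ring homomorphism $\xi$ from $S(\mathfrak g)$ to the centre of $U(\mathfrak g)$. See [J2].

Write $U=U_\chi(\mathfrak g)$, and let $I\in\mathfrak g$ be the identity matrix. Put
$$h=-E_{nn},\qquad b=E_{n,n-1}.$$
Then $\mathfrak g=\mathfrak p\oplus\mathfrak m$ for the subalgebras
$$\mathfrak p=\operatorname{span}\{E_{ij}:i\le j\}\oplus Kb,\qquad \mathfrak m=\operatorname{span}\{E_{ij}:i>j,\ j\le n-2\}.$$
We have $\dim\mathfrak m=d$. The form $\chi$ vanishes on $\mathfrak p$ and is a character of $\mathfrak m$. For a $\mathfrak g$-module $M$, the space of *Whittaker vectors* is
$$\operatorname{Wh}M=\{m\in M:xm=\chi(x)m\text{ for all }x\in\mathfrak m\}.$$
Both $h$ and $b$ preserve $\operatorname{Wh}M$. Indeed, their commutators with $\mathfrak m$ lie in the last row of $\mathfrak m$, where $\chi$ vanishes.

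By PBW we may identify
$$\widetilde Q:=U(\mathfrak g)\otimes_{U(\mathfrak m)}K_\chi=U(\mathfrak p),\qquad Q:=U\otimes_{U_\chi(\mathfrak m)}K_\chi=U_0(\mathfrak p).$$
An element $w$ of either module is a Whittaker vector if and only if right multiplication by $w$ is a $\mathfrak g$-endomorphism. Hence
$$\widetilde W=\operatorname{Wh}\widetilde Q\subseteq U(\mathfrak p),\qquad W=\operatorname{Wh}Q\subseteq U_0(\mathfrak p)$$
are subalgebras, and $W=\operatorname{End}_U(Q)^{\rm op}$. The projection $U(\mathfrak p)\to U_0(\mathfrak p)$ maps $\widetilde W$ into $W$.

Finally, give $E_{ij}$ *degree* $\delta_{jn}-\delta_{in}$. Since $\chi$ is supported in degree $0$, this grades $U$, $Q$, $W$ and their unreduced versions. An algebra element $x$ of degree $i$ satisfies $[h,x]=ix$.

## 3. The matrix factor

**Lemma 3.** *Every finite-dimensional $U$-module $M$ satisfies $\dim M=p^d\dim\operatorname{Wh}M$.*

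*Proof.* Order the $d$ matrix units of $\mathfrak m$ by columns from left to right, and from bottom to top within each column. Impose the conditions $xm=\chi(x)m$ one at a time in this order. We show that each condition divides the dimension by $p$.

Let $x=E_{ij}$, and let $N\subseteq M$ be the subspace cut out by the earlier conditions. Put $y=E_{j+1,i}$. The only nonzero commutators of $x$ or $y$ with earlier matrix units are
$$[x,E_{jl}]=E_{il},\qquad [y,E_{il}]=E_{j+1,l}\qquad(l<j).$$
These are earlier matrix units on which $\chi$ vanishes, so they kill $N$. Hence $x$ and $y$ preserve $N$.

The element $e=[y,x]=E_{j+1,j}$ commutes with $x$ and satisfies $e^p=1$. The element $x_0=x-\chi(x)$ satisfies $x_0^p=0$ and $[y,x_0^k]=kex_0^{k-1}$. So if $m\in N$ and $x_0^km=0$ with $0<k<p$, then
$$x_0^{k-1}m=-k^{-1}x_0^ke^{-1}ym\in x_0^kN.$$
This rules out Jordan blocks of size $k<p$ for $x_0$ on $N$. Therefore $\dim N=p\dim\ker(x_0|_N)$. ∎

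**Corollary 4.** *The module $Q$ is a projective generator, $U\cong\operatorname{Mat}_{p^d}(W)$ as $R$-algebras, and $\dim W=p^{n+2}$.*

*Proof.* The functor $\operatorname{Hom}_U(Q,-)=\operatorname{Wh}$ is left exact. By Lemma 3 it is exact on finite-dimensional modules, so $Q$ is projective. For every simple module $L$,
$$\dim\operatorname{Hom}_U(Q^{\oplus p^d},L)=\dim L=\dim\operatorname{Hom}_U(U,L).$$
Thus the projective modules $Q^{\oplus p^d}$ and $U$ have the same head, and so are isomorphic. Taking opposite endomorphism algebras gives $U\cong\operatorname{Mat}_{p^d}(W)$. Finally, $\dim W=p^{n^2-2d}=p^{n+2}$. ∎

## 4. Hodges' relations

The element $z_k$ acts on $\widetilde Q$ as right multiplication by a central element $c_k$ of $\widetilde W$. Put $c(u)=u^n+c_1u^{n-1}+\dots+c_n$.

Let $Y(u)$ be obtained from $X(u)$ by replacing each entry $E_{ij}\in\mathfrak m$ with $\chi(E_{ij})$. Its subdiagonal is $(1,\dots,1,b)$, and all entries below the subdiagonal are zero. We claim that
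$$c(u)=\operatorname{rdet}Y(u).\tag{3}$$

To see this, apply $X_{1\sigma(1)}\cdots X_{n\sigma(n)}$ to $1\in\widetilde Q$, working from the right. The last factor produces a Whittaker vector $w$, equal to $0$, $b$ or $u-h$. Suppose we then reach a factor $E_{ij}$ with $j<i<n$. By induction, the nonscalar factors remaining between it and $w$ are entries $X_{kl}$ with $i<k\le l$. It commutes with all of them, so it acts as $\chi(E_{ij})$. This proves (3).

Expanding (3) along the last row gives
$$c(u)=D(u)(u-h)-A(u)b.\tag{4}$$
Here $D(u)$ and $A(u)$ are the row determinants of the first $n-1$ rows of $Y(u)$, omitting column $n$ and column $n-1$ respectively. Write $A(u)=\sum_kA_ku^k$, and define
$$a=-\sum_kA_k(h+1)^k\in U(\mathfrak p).$$
The elements $a,b,h,c_k$ have degrees $1,-1,0,0$ respectively.

**Lemma 5.** *The elements $a,b,h$ lie in $\widetilde W$ and satisfy (1) with $f(u)=c(u+1)$.*

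*Proof.* We know that $b,h\in\widetilde W$. The first two relations follow from the degrees. In (4), write the powers of $u$ on the right and substitute $u=h$. The first term vanishes. Since $bh=(h+1)b$, we obtain
$$c(h)=ab.$$
As $U(\mathfrak p)$ is a domain, right multiplication by $b$ is an injective $\mathfrak g$-endomorphism of $\widetilde Q$. It sends $a$ to the Whittaker vector $c(h)$, so $a$ is a Whittaker vector. Finally,
$$bab=b\,c(h)=c(h+1)\,b,$$
and cancelling $b$ gives $ba=c(h+1)$. ∎

## 5. Proof of Theorem 2

We keep the names $a,b,h,c_k$ for the images of these elements in $W$.

**Lemma 6.** *The monomials $a^ib^jh^lc_1^{m_1}\cdots c_{n-1}^{m_{n-1}}$, with all exponents in $\{0,\dots,p-1\}$, form a basis of $W$.*

*Proof.* There are $p^{n+2}=\dim W$ of them, so it suffices to prove independence. Grade $U_0(\mathfrak p)$ by *height*, with $\operatorname{ht}E_{ij}=j-i$. Since $\sum_i(\sigma(i)-i)=0$, the height of a term of $\operatorname{rdet}Y(u)$ is the number of subdiagonal $1$'s that it uses.

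In a monomial contributing to $c_k$, exactly $n-k$ rows supply a factor $u$, and $\sigma$ permutes the other $k$ rows. No cycle consists only of subdiagonal steps, so the height is at most $k-1$. For $k\ge2$, equality means that these rows form one cycle
$$i\mapsto i+k-1\mapsto i+k-2\mapsto\dots\mapsto i,\qquad i+k-1\le n-1.$$
This cycle contributes $(-1)^{k-1}E_{i,i+k-1}$. Likewise, the unique highest term of $A(u)$ uses all $n-2$ subdiagonal $1$'s and equals $\pm E_{1n}$.

The top components of $a,\ b,\ h,\ c_1$ and $c_k$ $(2\le k\le n-1)$ are therefore, up to sign,
$$E_{1n},\qquad E_{n,n-1},\qquad E_{nn},\qquad I-\tbinom n2,\qquad \sum_{i=1}^{n-k}E_{i,i+k-1}.$$
Apart from the additive constant $\binom n2$, these are linearly independent elements of $\mathfrak p$. By restricted PBW, their ordered monomials with exponents less than $p$ are independent in $U_0(\mathfrak p)$. Those are the top components of the monomials in the statement, which are therefore independent too. ∎

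All these basis elements have degree less than $p$, whereas $a^p$ has degree $p$. So $a^p=0$. The relations $b^p=0$ and $h^p=h$ already hold in $U_0(\mathfrak p)$. Lemmas 5 and 6 thus give a surjection of $R$-algebras
$$t_R(C(u+1))\longrightarrow W.\tag{5}$$

**Lemma 7.** $\dim t_R(C(u+1))\le p^{n+2}$.

*Proof.* Give $z_k$ weight $k$. By (F1), (F2) and induction, a $G$-invariant of PBW degree at most $m$ is a polynomial in $z_1,\dots,z_n$ of weight at most $m$.

The invariants $z_k^p$ and $\xi(s_k)$ have the same symbol $s_k^p$. Their difference is therefore a polynomial in the $z_i$ of weight less than $pk$. The image of $\xi(s_k)$ in $U$ is $s_k(\chi)^p$, which is zero because the matrix $(\chi(E_{ij}))$ is strictly triangular. So in $R$, the element $z_k^p$ equals a polynomial of weight less than $pk$.

Now filter $t_R(C(u+1))$ by giving $a,b,h,z_k$ the weights $n-1,1,1,k$. The associated graded algebra is commutative, because
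$$[h,a]=a,\qquad [h,b]=-b,\qquad [b,a]=C(h+1)-C(h),$$
and the last expression has weight less than $n$. The relation $ab=C(h)$ eliminates the generator $z_n$. Each of the remaining $n+2$ generators has $p$-th power zero in the associated graded algebra, by (2) and the previous paragraph. The bound follows. ∎

Hence (5) is an isomorphism. With Corollary 4, this proves Theorem 2. ∎

## 6. Proof of Theorem 1

Let $p\nmid n$. Then $\mathfrak g=\mathfrak{sl}_n\oplus KI$ and $U_\chi(\mathfrak{sl}_n)=U/(I)$.

**Specialisation.** Extend $\lambda$ to $(\lambda_1,\dots,\lambda_n)\in\mathbb F_p^n$ with $\sum_j\lambda_j=0$, so that $\lambda_j-\lambda_{j+1}=r_j-1$. Let $V\ne0$ be the baby Verma module induced from this weight of the upper triangular matrices. Put $\gamma=\lambda_1+1$. By (F1), $R$ acts on $V$ by a character $\varepsilon$, and
$$\varepsilon(C(u+1))=\prod_{j=1}^n(u+\lambda_j-j+2)=v(u+\gamma).$$
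Since $\gamma\in\mathbb F_p$, the isomorphism (5) identifies $W/(\ker\varepsilon)$ with $t(v)$, with standard generators $a$, $b$ and $h'=h+\gamma$. Thus
$$\overline U:=U/(\ker\varepsilon)\cong\operatorname{Mat}_{p^d}(t(v)).$$
As $I=z_1+\binom n2$ lies in $\ker\varepsilon$, the algebra $\overline U$ is a quotient of $U_\chi(\mathfrak{sl}_n)$.

**Identification of $\overline U$ with $U_{\chi,\lambda}$.** We first show that $t(v)$ has centre $K$. The algebra is spanned by the elements $a^ig(h')$ and $b^ig(h')$, with $0\le i<p$ and $g\in K[u]$. Its centre is graded, and $\operatorname{ad}h'$ acts in degree $\pm i$ as $\pm i$. So every central element has the form $g(h')$.

Since $v(0)=0$, the formulas
$$h'm_i=-i\,m_i,\qquad bm_i=m_{i+1},\qquad am_i=v(-i)\,m_{i-1}\qquad(m_{-1}=m_p=0)$$
define a $t(v)$-module with basis $m_0,\dots,m_{p-1}$. If $g(h')$ commutes with $b$, this module shows that $g$ is constant on $\mathbb F_p$. Then $g(h')$ is a scalar, because $h'^p=h'$.

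It follows that the centre of $U_\chi(\mathfrak{sl}_n)$ maps onto the scalars in $\overline U$. The kernel $\mathfrak j$ is a maximal ideal of the centre and contains the image of $\ker\varepsilon$. Hence $\overline U=U_\chi(\mathfrak{sl}_n)/(\mathfrak j)$. Since $\mathfrak j$ kills $V$, it is the sum of $J$ and the centres of the other blocks. Therefore $\overline U=U_{\chi,\lambda}$.

**Gradings.** By Corollary 4, the functors $\operatorname{Wh}$ and $Q\otimes_W-$ are mutually quasi-inverse and $R$-linear. They therefore restrict to equivalences between $\overline U$-modules and $t(v)$-modules.

An element of $\overline U$ of degree $i$ has $T_0$-weight $ni$. The derivative of $\tau\mapsto\operatorname{diag}(\tau,\dots,\tau,\tau^{1-n})$ is $I-nE_{nn}$, which equals $nh$ in $\overline U$. So a $U_{\chi,\lambda}\text{-}T_0$-module is a finite-dimensional $\overline U$-module $M=\bigoplus_jM_j$ such that elements of degree $i$ map $M_j$ to $M_{j+ni}$ and $nh$ acts on $M_j$ as $j$.

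Choose an integer $s\equiv n\gamma\pmod p$. Grade $\operatorname{Wh}M$ by
$$(\operatorname{Wh}M)_j=\operatorname{Wh}M\cap M_{j-s}.$$
Then $nh'$ acts on this component as $j$, so $\operatorname{Wh}M\in t(v)\text{-grmod}$.

Conversely, let $N\in t(v)\text{-grmod}$. For $q\in Q$ of degree $i$ and $x\in N_j$, place $q\otimes x\in Q\otimes_WN$ in degree $ni+j-s$. Then
$$nh(q\otimes x)=q\otimes(nh+ni)x=(ni+j-s)\,q\otimes x,$$
so $Q\otimes_WN$ is a $U_{\chi,\lambda}\text{-}T_0$-module.

The unit $x\mapsto1\otimes x$ and the counit $q\otimes m\mapsto qm$ are bijective and preserve degrees. Both functors commute with shifts by construction. This is the required $\mathbb Z$-equivalence. ∎

**Remark.** The identification of $\overline U$ works equally well if the full centre is replaced by any subalgebra of it containing the images of the $z_k$. In particular, reducing a block by its Harish-Chandra centre or by its full centre gives the same algebra, for all $p\nmid n$.

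## References

[BK] J. Brundan and A. Kleshchev, *Shifted Yangians and finite W-algebras*, Adv. Math. 200 (2006), 136–195.

[BT] J. Brundan and L. Topley, *The p-centre of Yangians and shifted Yangians*, arXiv:1710.04739.

[GR] I. Gordon and D. Rumynin, *Subregular representations of $\mathfrak{sl}_n$ and simple singularities of type $A_{n-1}$*, arXiv:math/0101123. Numbering and hypotheses refer to the January 2001 preprint. See also Compositio Math. 138 (2003), and Part II, Represent. Theory 8 (2004), 328–345.

[GT1] S. M. Goodwin and L. Topley, *Modular finite W-algebras*, arXiv:1705.06223.

[GT2] S. M. Goodwin and L. Topley, *Minimal dimensional representations of reduced enveloping algebras for $\mathfrak{gl}_n$*, arXiv:1805.01327.

[GT3] S. M. Goodwin and L. Topley, *Restricted shifted Yangians and restricted finite W-algebras*, arXiv:1903.03079.

[H] T. J. Hodges, *Noncommutative deformations of type-A Kleinian singularities*, J. Algebra 161 (1993), 271–290.

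[J1] J. C. Jantzen, *Subregular nilpotent representations of $\mathfrak{sl}_n$ and $\mathfrak{so}_{2n+1}$*, Math. Proc. Cambridge Philos. Soc. 126 (1999), 223–257.

[J2] J. C. Jantzen, *Representations of Lie algebras in prime characteristic*, in Representation Theories and Algebraic Geometry, Kluwer, 1998, 185–235.

[M] A. Molev, *Yangians and Classical Lie Algebras*, Math. Surveys Monogr. 143, Amer. Math. Soc., 2007.

[P] A. Premet, *Special transverse slices and their enveloping algebras*, with an appendix by S. Skryabin, Adv. Math. 170 (2002), 1–55.

[V] F. D. Veldkamp, *The center of the universal enveloping algebra of a Lie algebra in characteristic p*, Ann. Sci. École Norm. Sup. (4) 5 (1972), 217–240.
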